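\documentclass[aps,onecolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Chaos and non-ergodicity in soft interactions at every mass ratio and energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The origin of chaotic and of regular motion is determined for two particles in a one-dimensional box with Yukawa or Coulomb repulsion. Simulations have shown positive Lyapunov exponents, together with islands whose visibility depends strongly on the mass ratio. We prove that both kinds of motion are present for every mass ratio, every interaction range and every energy above the ground state. Horseshoes accumulate on the orbit in which one particle rests at its wall. Stable islands accumulate on the orbit in which both particles hit the walls simultaneously, so that the system is never ergodic. Both effects come from a jump in the second derivative of the collision map, which is proportional to the gradient of the force. In the limit of short range $r_0$ the topological entropy grows at least as $1/r_0$, although it is zero for hard point-like collisions.
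\end{abstract}

\keywords{Lyapunov exponents, chaos, non-ergodicity, simultaneous collisions}

\maketitle

\section{Introduction}

Billiards are among the few mechanical systems in which chaos can be traced to a definite mechanism, such as dispersion at a convex scatterer \cite{sinai} or defocusing in a stadium \cite{buni}. When several particles share a billiard, their interaction is a further source of instability. For two particles in a one-dimensional box it is the only source. With a screened Coulomb (Yukawa) repulsion, this system has served as a classical model of electrons in a quantum dot \cite{ulloa}.

What is known about the model is mostly numerical. For equal masses, Meza-Montes and Ulloa \cite{ulloa} observed a chaotic sea, and islands around a symmetric periodic orbit. Beims, Manchein and Rost \cite{BMR} derived the tangent map for arbitrary masses $m_1,m_2$ and attributed the positive Lyapunov exponents (LEs) to the force acting during collisions with the walls. They did not bound the products of these tangent maps. From computed distributions of finite-time LEs they found signatures of non-ergodicity near special values of $\gamma=m_2/m_1$, and motion that looks ergodic at other values (see also \cite{gauss}). This leaves open whether the system is ergodic for some parameters.

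Rigorous results exist in related settings. Islands were constructed for two particles on a torus \cite{donnay} and for steep smooth approximations of billiards with corners \cite{corners}. Rom-Kedar and Turaev \cite{RKT} proved non-ergodicity of repelling particles in containers of dimension at least two, at high energy and under non-degeneracy conditions. Pnueli and Rom-Kedar \cite{pnueli} obtained Kolmogorov--Arnold--Moser (KAM) tori in weakly coupled systems with impacts at one wall. None of these results covers the present model.

In this paper we prove that chaotic and regular motion coexist in the Yukawa model for {\it all} values of its parameters, with no smallness, genericity or non-resonance assumption. The main obstacle is that the symmetric orbit of Ref.~\cite{ulloa} passes through a corner of the configuration space. Its return map is not twice differentiable, so the KAM theorem does not apply to it. We compute the singularity and use it to construct both horseshoes and smooth islands. Chaos is meant here as positive topological entropy, with positive LEs on invariant Cantor sets. We do not prove that the chaotic orbits have positive phase space volume.

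The paper is arranged as follows. Section \ref{hard} recalls two non-chaotic reference cases. In section \ref{yukawa} the result is stated, the collision map near the corner is derived, and the chaotic and regular motions are constructed. Section \ref{short} treats the limit of short range, and section \ref{conclusion} contains the conclusions.

\section{Two particles in a 1D-Box with hard collisions or a constant force}
\label{hard}

Two hard point particles in a box are equivalent to a billiard in a right triangle with acute angle $\arctan\sqrt\gamma$. If this angle is a rational multiple of $\pi$, finitely many velocities occur and the motion is not ergodic \cite{casati}. For every other angle, ergodicity is announced in a recent preprint \cite{triangle}, which we do not use. In both cases the LEs and the topological entropy are zero \cite{katok87}.

The second case is a constant repulsive force, at an energy too low for the particles to touch. Each particle then falls towards its own wall independently of the other, and the motion is integrable. A nonzero force at the wall collisions is therefore not sufficient for chaos. As we will see, a gradient of the force is what makes the difference.

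\section{Two particles in a 1D-Box with Yukawa interaction}
\label{yukawa}

The particles have positions $0\le q_1<q_2\le L$ and are reflected elastically at the walls. If both hit the walls simultaneously, both velocities are reversed, which is the continuous extension of the motion. They interact through
\begin{equation}
V(r)=V_0\frac{e^{-\alpha r}}{r},\qquad r=q_2-q_1,\quad V_0>0,\quad \alpha=1/r_0\ge0 .
\label{V}
\end{equation}
In this section we use only that $V$ is analytic for $r>0$ and that
\begin{equation}
V'<0<V'',\qquad V(0^+)=\infty,\qquad Y=|V'|^{-1/2}\ \text{is convex}.
\label{hyp}
\end{equation}
These conditions hold for (\ref{V}), for which $Y''/Y=\alpha^2(\alpha^2r^2+4\alpha r+6)/[4(1+\alpha r)^2]$. They also hold for $V=r^{-n}$ with $n\ge1$.

Let $M=m_1+m_2$, $\mu=m_1m_2/M$, $a=\sqrt{m_2/M}$ and $b=\sqrt{m_1/M}$. It is convenient to introduce
\begin{equation}
x=\sqrt{m_1}\,q_1,\qquad y=\sqrt{m_2}\,(L-q_2),\qquad u=ax+by,\qquad s=-bx+ay .
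\end{equation}
Here $u=\sqrt\mu\,(L-r)$ describes the relative motion and $s$ the center of mass. The walls are at $x=0$ and $y=0$, and at energy $E>V(L)$
\begin{equation}
\tfrac12(\dot x^2+\dot y^2)+U(u)=E-V(L)\equiv\tfrac12v^2,\qquad U(u)=V(L-u/\sqrt\mu)-V(L).
\end{equation}
We write $f=U'(0)>0$ and $g=U''(0)>0$.

Two periodic orbits exist at every energy. On the {\it sliding orbit}, $x\equiv0$: particle 1 rests at its wall while particle 2 bounces. On the {\it corner orbit}, $s\equiv0$: the center of mass is at rest and both particles hit the walls simultaneously. Our result is the following. {\it For all $m_1,m_2,L>0$, every $V$ satisfying (\ref{hyp}) and every $E>V(L)$, the motion on the energy surface has these two properties.}

{\it (a) Every neighborhood of the sliding orbit contains a horseshoe, that is, a uniformly hyperbolic invariant set with positive topological entropy. All orbits in it have a positive LE.}

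{\it (b) Every neighborhood of the corner orbit contains infinitely many elliptic periodic orbits, each surrounded by a set of positive Liouville measure of KAM tori. In particular, the motion is not ergodic.}

\subsection{Dynamics near a simultaneous collision with the walls}
\label{corner}

Suppose that the two wall collisions are transversal and separated by a short time $\delta t$. Each order of the collisions gives an analytic formula for the outgoing trajectory. Each formula can be continued to the initial conditions for which the other order is the physical one. For a constant force the two formulas coincide, because the particles are independent. The true force differs from a constant by $O(\delta t)$ during a time $O(\delta t)$. Hence {\it the two formulas differ by $O(\delta t^2)$}, and the passage near the corner is described by a piecewise analytic $C^1$ map.

We now compute this map near the corner orbit. Continue the incoming trajectory, ignoring the walls, until $u=0$, and label it by $s$ and $p=\dot s$ at that instant, $t=0$. Label the outgoing trajectory in the same way by $(\tilde s,\tilde p)$. Terms of third order in $(s,p)$ are omitted in the following calculation.

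At $t=0$ we have $x=-bs$, $y=as$, $\dot x=-av-bp+O(p^2)$ and $\dot y=-bv+ap+O(p^2)$. The two collision times are therefore
\begin{equation}
t_1=-\frac{bs}{av}+\frac{b^2}{a^2}\left(\frac{sp}{v^2}-\frac{fs^2}{2v^3}\right),\qquad
t_2=\frac{as}{bv}+\frac{a^2}{b^2}\left(\frac{sp}{v^2}-\frac{fs^2}{2v^3}\right).
\end{equation}
For $U'\equiv f$, the outgoing trajectory continued to $t=0$ has position $(-x-aft_1^2,\,-y-bft_2^2)$ and velocity $(-\dot x+2aft_1,\,-\dot y+2bft_2)$.

To this order, the term $gu$ in $U'$ changes only the velocities. To first order, $u=-vt$ on the incoming branch, $u=vt$ on the outgoing branch, and $u$ is linear in $t$ between the collisions. For $t_1<t_2$, the integrals of $u$ along the path $0\to t_1\to t_2\to0$ are $-vt_1^2/2$, $v(t_2-t_1)^2/2$ and $-vt_2^2/2$. Taking into account the reversal of each velocity at its own collision, we find for either order
\begin{equation}
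\delta\dot x=agv\,t_1|t_2-t_1|,\qquad \delta\dot y=bgv\,t_2|t_2-t_1| .
\end{equation}
The final shift to $u=0$ takes a time $O(s^2)$ and does not contribute. The result is
\begin{equation}
-\tilde s=s+\beta s^2,\qquad
-\tilde p=p-\kappa s-2\beta sp+\tfrac12\kappa\beta s^2-c\,s|s|,
\label{cmap}
\end{equation}
with
\begin{equation}
\kappa=\frac{2f}{v},\qquad \beta=\frac{f(a^2-b^2)}{ab\,v^2},\qquad c=\frac{g}{ab\,v}>0 .
\label{coef}
\end{equation}
The only singular term, $c\,s|s|$, is proportional to the gradient of the force.

The flight back to $u=0$ leaves $\tilde p$ unchanged and adds $T\tilde p$ to $\tilde s$, up to third order. Here $T$ is the period of the corner orbit. With $\hat p=p-\kappa s/2$, the area-preserving return map becomes
\begin{equation}
F(z)=-\mathbf A\,[z+X_h(z)]+O(|z|^3),\qquad z=(s,\hat p),\qquad h=\frac c3|s|^3+\beta s^2\hat p,
\label{F}
\end{equation}
where $X_h=(\partial_{\hat p}h,-\partial_sh)$ is the Hamiltonian vector field of $h$, and
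\begin{equation}
\mathbf A=\begin{pmatrix}1-\kappa T/2& T\\ -\kappa(1-\kappa T/4)&1-\kappa T/2\end{pmatrix}.
\end{equation}
The map $F$ coincides with analytic maps $F_\pm$ for $\pm s\ge0$, and $F_+-F_-$ is divisible by $s^2$.

During one flight the force reverses the velocity $\dot u=v$, so $2v=\int_0^TU'(u)\,dt$. Since $U'(u)>f$ for $u>0$, this gives
\begin{equation}
0<\kappa T<4 .
\label{elliptic}
\end{equation}
Thus {\it the corner orbit is linearly stable for all parameters}. Put $\cos\omega_0=1-\kappa T/2$ with $0<\omega_0<\pi$, and $\Omega=\sin\omega_0/T$. In the coordinates $z_1=\sqrt\Omega\,s$, $z_2=\hat p/\sqrt\Omega$, the matrix $-\mathbf A$ is a clockwise rotation $R$ by the angle $2\pi\omega=\pi+\omega_0$. If $\omega$ is rational, its denominator $q$ is at least 3, and $q=3$ only for $\kappa T=1$.

\subsection{Origin of chaotic motion}
\label{chaos}

This section proves (a). Near the sliding orbit, particle 1 makes many small bounces during one flight of particle 2. We first show that the return map converges to a standard map with a piecewise cubic kick. The strategy is that used by De Simoi and Dolgopyat \cite{DSD} and by Zhou \cite{zhou} for Fermi--Ulam models, where a jump in the wall velocity leads to a piecewise linear limit map.

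\subsubsection{The limit map}

Take the section $y=0$, just after a collision of particle 2. With $\lambda_0=(af)^{-1/3}$, introduce an amplitude $\sigma>0$ and a phase $\theta$ (mod 1) by
\begin{equation}
x=2\lambda_0\sigma^2\theta(1-\theta),\qquad \dot x=\sigma(1-2\theta)/\lambda_0,\qquad 0\le\theta<1 .
\label{phase}
\end{equation}
The return map $\mathcal P$ is analytic except where the initial or the final phase is an integer. For a constant force, (\ref{phase}) describes the exact motion, including the bounces. By the first paragraph of section \ref{corner}, the analytic branches of $\mathcal P$ therefore agree to first order where they meet. So $\mathcal P$ is a diffeomorphism onto its image, with locally Lipschitz derivative.

During a flight of particle 2, let $\lambda(t)=[aU'(by(t))]^{-1/3}$ and make the Liouville transformation $x=\lambda X$, $d\tilde t=dt/\lambda^2$. With primes on $X$ denoting derivatives in $\tilde t$,
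\begin{equation}
X'=\lambda\dot x-\lambda\dot\lambda X,\qquad X''=-1-\zeta X,\qquad
\zeta=\lambda^3\ddot\lambda+\lambda^4a^2\!\int_0^1U''(by+\ell ax)\,d\ell .
\label{X}
\end{equation}
The coefficient $\zeta$ is an analytic function of $(x,y,\dot y)$, so $\zeta$ and $\zeta'$ are bounded. The flight time is also bounded, since $\ddot y\le-bf$. At a bounce of particle 1, $X=0$ and $X'$ is reversed.

Define $\sigma$ and $\theta$ along the flight by $X=2\sigma^2\theta(1-\theta)$ and $X'=\sigma(1-2\theta)$, so that $\sigma^2=X'^2+2X$. Equation (\ref{X}) gives
\begin{equation}
\sigma'=O(\sigma^2),\qquad (\sigma^2+\zeta X^2)'=\zeta'X^2=O(\sigma^4),\qquad \theta'=\frac1{2\sigma}+O(\sigma).
\label{adiabatic}
\end{equation}
The first relation keeps $\sigma$ comparable to its initial value. The second then shows that $\sigma^2$ changes only by $O(\sigma^4)$.

Since $x=O(\sigma^2)$, the motion of $y$ differs from the sliding one by $O(\sigma^2)$. The flight thus lasts $\Theta+O(\sigma^2)$ in the time $\tilde t$, where $\Theta=\int_0^{T_2}(aU')^{2/3}dt$ is evaluated over the period $T_2$ of the sliding orbit. Consequently $I=\Theta/(2\sigma)$ is conserved during the flight and $\theta$ advances by $I$, both up to $O(\sigma)$.

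It remains to convert between (\ref{phase}) and the variables of the flight. At the beginning and at the end of the flight we have, respectively, $-\lambda\dot\lambda=\pm k_0+O(\sigma^2)$, where $k_0=\frac13abgv\,(af)^{-5/3}$. By (\ref{X}), each conversion adds $k_0X$ to the scaled velocity, to leading order. This changes $\theta$ by $O(\sigma)$ and $\sigma$ by $2k_0\sigma^2\theta(1-\theta)(1-2\theta)+O(\sigma^3)$. Up to errors $O(1/I)$, uniform in $\theta$, the return map is therefore
\begin{equation}
\mathcal M:\quad \theta_{n+1}=\theta_n+I_n+\tfrac12k(\theta_n),\qquad
I_{n+1}=I_n+\tfrac12k(\theta_n)+\tfrac12k(\theta_{n+1}).
\label{limit}
\end{equation}
The kick $k$ is odd, has period 1 and is given by
\begin{equation}
k(\theta)=-K(\theta-3\theta|\theta|+2\theta^3),\qquad |\theta|\le1 .
\end{equation}
Its strength $K=2k_0\Theta$ does not depend on the masses. With $V(r_m)=E$,
\begin{equation}
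K=\frac43\,\frac{V''(L)}{|V'(L)|}\int_{r_m}^L\left[\frac{V'(r)}{V'(L)}\right]^{2/3}\left[\frac{E-V(L)}{E-V(r)}\right]^{1/2}dr>0 .
\label{K}
\end{equation}
On the cylinder, $\mathcal M$ commutes with integer shifts of $I$. Hence $\mathcal P$, written in the coordinates $(\theta,I-j)$, converges to $\mathcal M$ uniformly on compact sets as the integer $j\to\infty$.

\subsubsection{Splitting of the separatrices}

Equation (\ref{limit}) is equivalent to
\begin{equation}
\theta_{n+1}-2\theta_n+\theta_{n-1}=k(\theta_n),\qquad I_n=\theta_n-\theta_{n-1}+\tfrac12k(\theta_n).
\label{rec}
\end{equation}
The reflection $(\theta,I)\mapsto(-\theta,I)$ conjugates $\mathcal M$ to its inverse. The fixed point $(\pm\frac12,0)$ is a saddle with multiplier $\Lambda>1$, where $\Lambda+1/\Lambda=2+K/2$.

One branch of its unstable manifold is parametrized by $\theta_n=Z(t+n)$, where $Z(t)=-\frac12+\Lambda^t+\dots$ is analytic for large negative $t$. Since $k\ge0$ on $[-\frac12,0]$, the increments $\theta_{n+1}-\theta_n$ are positive and do not decrease as long as $\theta_n\le0$. So $t_0=\inf\{t:Z(t)>0\}$ is finite. For $t<t_0+1$, the recursion (\ref{rec}) uses only the polynomial form of $k$ on $[-\frac12,0]$. Therefore $Z$ is analytic for $t<t_0+1$, and it changes sign at the isolated zero $t_0$.

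The unstable manifold thus crosses the line $\theta=0$. There it meets its mirror image, which is part of the stable manifold. Two cases are possible.

If $Z'(t_0)\neq0$, the unstable manifold is locally a graph $I=\psi_0(\theta)+k(\theta)/2$ with $\psi_0$ analytic. Its height above the stable manifold is
\begin{equation}
\psi_0(\theta)-\psi_0(-\theta)+k(\theta).
\end{equation}
This function is odd and is analytic on each side up to $\theta=0$. It does not vanish identically, because $k''$ jumps at $0$. Hence it changes sign at an isolated zero.

If $Z'(t_0)=0$, the unstable manifold, which is a regular $C^1$ curve, is locally a graph over $I$. The coordinate $\theta$ changes sign along it and has the opposite sign on the mirror image.

In both cases {\it the two manifolds cross topologically, for every $K>0$}.

\subsubsection{Horseshoes}

Such a crossing produces positive entropy, as shown by Burns and Weiss \cite{BW}. We repeat the construction in a form that survives uniform perturbations.

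We say that a continuous map sends a rectangle {\it across} a second one if two conditions hold. The image lies strictly between the lines containing the horizontal sides of the second rectangle, and the two vertical sides are mapped strictly to opposite sides of that rectangle. These conditions persist under uniformly small perturbations. Moreover, for any bi-infinite chain of rectangles, each sent across the next, some orbit visits them in the prescribed order \cite{ZG}.

By the Hartman--Grobman theorem there are continuous coordinates near the saddle in which $\mathcal M(\xi,\eta)=(\Lambda\xi,\eta/\Lambda)$ on a neighborhood of $[-1,1]^2$. The homoclinic orbit contains a point $(\xi_0,0)$ and, $m$ steps later, a point $(0,\eta_0)$, with $0<|\xi_0|,|\eta_0|<1$. The first coordinate of $\mathcal M^m(\xi,0)$ changes sign at $\xi_0$. Choose a small rectangle $Q$ around $(\xi_0,0)$ which $\mathcal M^m$ maps into the open square, with its vertical sides going to opposite sides of $\xi=0$.

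For large $n\ge m$, the rectangle $Q_0=[-\Lambda^{-n},\Lambda^{-n}]\times[-1,1]$ is disjoint from $Q$. Furthermore $\mathcal M^n$ sends $Q_0$ across both $Q_0$ and $Q$, and $\mathcal M^m$ sends both $Q_0$ and $Q$ across $Q_0$. For all large $j$ the same relations hold for $\mathcal P$. The two itineraries $Q_0\to Q_0\to Q_0$ and $Q_0\to Q\to Q_0$ can be concatenated freely. So $\mathcal P$ has a compact invariant set in the region $I=j+O(1)$, with topological entropy at least $\ln2/(m+n)$.

By the variational principle this set carries an ergodic measure of positive entropy. Katok's theorem \cite{katok80} states that a diffeomorphism of a compact surface with H\"older derivative has horseshoes in any neighborhood of the support of such a measure. It applies to $\mathcal P$ after extending this map from a compact annulus to the sphere. As $j\to\infty$ we have $\sigma\to0$, so the horseshoes approach the sliding orbit. This proves (a).

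\subsection{Regular motion around the corner orbit}
\label{regular}

This section proves (b). We study resonances $P/N$ of high order around the fixed point of (\ref{F}), using Birkhoff's curve of radially displaced points \cite{SM}. The singularity of $F$ turns out to fix the shape of the resonant potential completely. The stable orbits of this potential avoid the singular line, and KAM theory applies to them.

\subsubsection{The averaged Hamiltonian}

Let $z_1=|z|\sin\varphi$, $z_2=|z|\cos\varphi$ and $c_0=c\,\Omega^{-3/2}$, so that
\begin{equation}
h=c_0|z|^3\left[\frac13|\sin\varphi|^3+\frac{\beta\Omega}{4c}(\cos\varphi-\cos3\varphi)\right].
\end{equation}
Denote by $\bar h=|z|^3\chi(\varphi)$ the average of $h$ over the powers of $R$. We need $\chi>0$. The average of $\sin^2\varphi$ is $1/2$, so that of $|\sin\varphi|^3$ is at least $2^{-3/2}$. Unless $q=3$, the harmonics $\cos\varphi$ and $\cos3\varphi$ average to zero. Then $\chi>0$ and $\bar h(-z)=\bar h(z)$.

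For $q=3$ we have $\kappa T=1$, and we claim that $gv^2\ge4f^2$. Otherwise $u_*=v^2/(4f)$ is smaller than $f/g$. By (\ref{hyp}), $(U')^{-1/2}$ lies above its tangent at $u=0$, so $U'(u)\le f[1-gu/(2f)]^{-2}$ for $0\le u<2f/g$. Integration gives
\begin{equation}
U(u_*)\le\frac{fu_*}{1-gu_*/(2f)}<2fu_*=\frac{v^2}2 .
\end{equation}
The turning point then lies beyond $u_*$, and $T>2u_*/v=1/\kappa$, a contradiction. For $\kappa T=1$ we also have $\Omega=\sqrt3f/v$, and (\ref{coef}) yields
\begin{equation}
\frac{|\beta|\Omega}{4c}=\frac{\sqrt3\,f^2|a^2-b^2|}{4gv^2}\le\frac{\sqrt3}{16}<\frac{2^{-3/2}}{3}.
\end{equation}
Hence $\chi>0$ in this case as well.

From now on $(\theta,I)$ denote the action-angle variables of $\bar h$,
\begin{equation}
\theta=\frac1C\int_0^\varphi\chi^{-2/3}d\varphi,\qquad I=\frac C2|z|^2\chi^{2/3},\qquad C=\int_0^{2\pi}\chi^{-2/3}d\varphi .
\end{equation}
In these variables $\bar h=(2I/C)^{3/2}$, and $R$ is the shift $\theta\mapsto\theta+\omega$. Since $\chi$ is even, the singular line $z_1=0$ consists of the rays $\theta=0$ and $\theta=\frac12$. The change of variables is $C^2$ with Lipschitz second derivatives, and it is analytic outside finitely many rays. Define $I_*$ by $\bar h'(I_*)=1$, and let $\nu=\bar h''(I_*)>0$.

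\subsubsection{Choice of the resonances}

We choose coprime integers $P,N$ with $N\to\infty$, and set
\begin{equation}
\rho=P/N-\omega>0,\qquad \tau=N\rho .
\end{equation}
For irrational $\omega$ we take the continued fraction convergents that lie above $\omega$, so that $\tau<1/N$. For $\omega=l/q$ we take solutions of $qP-lN=1$, so that $\tau=1/q$. If $q=3$, we also take $N$ even. All limits below refer to $N\to\infty$.

Replace $z$ by $\rho z$. The scaled map, still called $F$, is $R\circ(\mathrm{id}+\rho X_h)+O(\rho^2)$. On a fixed annulus around $I=I_*$, we claim that
\begin{equation}
(\theta_n,I_n)\equiv F^n(\theta,I)=\big(\theta+n\omega+n\rho\bar h'(I),\,I\big)+o(\tau)
\label{avg}
\end{equation}
in the $C^1$ norm, uniformly for $0\le n\le N$.

To see this, let $h_m=m^{-1}\sum_{i<m}h\circ R^i$, so that $\epsilon_m=\|h_m-\bar h\|_{C^2}\to0$. For fixed $m$ we have $F^m=R^m\circ(\mathrm{id}+m\rho X_{h_m})+O_m(\rho^2)$ in $C^1$. Divide the $n$ steps into blocks of length $m$. Since $\tau$ is bounded, Gronwall's inequality bounds the total error in (\ref{avg}) by $O(\tau\epsilon_m)+O_m(\tau\rho)+O(\tau m/N)$. Letting first $N\to\infty$ and then $m\to\infty$ proves the claim.

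Write the map $G=F^N$, with $P$ subtracted from the angle, as
\begin{equation}
G(\theta,I)=(\theta+\tau A,\ I+\tau B),\qquad A=\bar h'(I)-1+o(1),\quad B=o(1)\quad\text{in }C^1 .
\end{equation}
The equation $A=0$ defines a unique closed curve $I=\psi(\theta)$, with $\psi\to I_*$ in $C^1$. Its points are displaced radially by $D(\theta)=\tau B(\theta,\psi(\theta))$.

Since $F$ preserves area, $F^*(I\,d\theta)-I\,d\theta=dS$ for a single-valued function $S$. On the curve, the action $W(\theta)=\sum_{n<N}S(\theta_n,I_n)$ satisfies $W'=D$. A critical point of $W$ exists, and it is a periodic point of $F$. By the uniqueness of $\psi$ its whole orbit lies on the curve, and $W$ takes the same value at all points of this orbit.

For initial points on the curve, (\ref{avg}) gives $d\theta_n/d\theta=1+o(1)$ and $dI_n/d\theta=o(1)$. We also need that
\begin{equation}
\theta_0,\dots,\theta_{N-1}\ \text{divide the circle into arcs of length }[1+o(1)]/N,
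\label{gaps}
\end{equation}
uniformly in the initial point. For irrational $\omega$ this follows from (\ref{avg}), which gives $\theta_n=\theta+nP/N+o(1/N)$.

For rational $\omega$, the formula for $F^q$ gives $\theta_{n+q}-\theta_n=q\rho\,[1+o(1)]=[1+o(1)]/N$ modulo 1. The index may be read modulo $N$. Indeed $\theta_N=\theta_0+P$ and $I_N-I_0=o(1)$, so that $\theta_{N+i}=\theta_i+P+o(\rho)$ for $i<q$. The step $n\mapsto n+q$ runs through all residues modulo $N$. The $N$ increments add up to an integer, which must be 1. This proves (\ref{gaps}).

\subsubsection{The resonant potential}

By (\ref{gaps}) we can choose a periodic point on the curve whose angle $\theta_*$ stays away from the rays where the coordinates are not analytic. Define
\begin{equation}
w_N(\xi)=\frac{N^3}{\rho}\,\big[W(\theta_*+\xi/N)-W(\theta_*)\big]
\end{equation}
for $\xi$ in a fixed interval containing $[-1,5]$. This function is $C^2$. By (\ref{gaps}) it vanishes at five points that converge to $0,1,2,3,4$.

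The function $w_N$ is analytic except at the {\it crossings}, where one of $\theta_0,\dots,\theta_{N-1}$ equals $0$ or $\frac12$ modulo 1. By (\ref{gaps}) and $d\theta_n/d\theta\to1$, the crossings of each of the two kinds have spacing $1+o(1)$ in $\xi$. After passing to a subsequence, they converge to $\xi_1+\mathbb Z$ and $\xi_2+\mathbb Z$.

Next we bound the derivatives. In the coordinates $z$, each branch $F_\pm$ differs from the isometry $R$ by $O(\rho)$ in every $C^k$ norm. By Gronwall's inequality, the derivatives of any fixed order of a product of $N$ branches differ from those of $R^N$ by $O(\tau)$. Here $R^N$ is the shift of $\theta$ by $-\tau$. At a crossing one branch is replaced by the other, which changes these derivatives by $O(\rho)$.

Near $(\theta_*,I_*)$, the functions $A$ and $B$ therefore have bounded derivatives of every order on each analytic piece, with jumps $O(\rho/\tau)=O(1/N)$. Since $\partial_IA\to\nu$, the same holds for $\psi$ and $D/\tau$. In terms of $w_N$,
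\begin{equation}
w_N^{(k)}=O(N^{4-k})\ \text{between crossings}\ (k\ge4),\qquad \text{the jumps of }w_N^{(4)}\text{ are }O(1/N).
\label{bounds}
\end{equation}

The jumps of $w_N'''$ can be calculated. Consider a crossing at step $n$, and let $e=z_1\circ F^n$. The two branches of $F$ differ by $R\,(0,-2c_0\rho z_1^2)+O(\rho^2z_1^2)$, and $(0,-1)$ is the Hamiltonian vector field of $z_1$. Since $F^n$ is symplectic, the two branches of $G$ differ, up to $O(e^3)$, by $DG\,\mathbf d$ with
\begin{equation}
\mathbf d=(d_\theta,d_I)=2c_0\rho\,e^2\,[(\partial_Ie,-\partial_\theta e)+O(\rho)].
\end{equation}
Let $\delta\psi$ and $\delta D$ be the resulting differences between the branches of $\psi$ and $D$. To this order, $DG$ maps $(1,\psi')$ to $(1,\psi'+D')$, and it maps $\mathbf d+(0,\delta\psi)$ to $(0,\delta\psi+\delta D)$. Equating the areas spanned by the two pairs of vectors gives
\begin{equation}
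\delta D=d_I-\psi'd_\theta=-2c_0\rho\,e^2\,[e'+O(\rho)],
\end{equation}
where $e'$ is the derivative of $e$ along the curve.

For either sign of $e'$, it follows that $w_N'''=D''/\rho$ jumps by $-4c_0|e'|^3+o(1)$ as $\xi$ increases. The contributions add if two crossings coincide. The jumps of the two kinds thus converge to negative numbers $-c_1$ and $-c_2$, where $c_{1,2}=4c_0|\partial_\theta z_1|^3$ at $I=I_*$ and $\theta=0,\frac12$.

These facts determine the limit of $w_N$. Let $w_0$ be the function of period 1 equal to $\xi^2(1-\xi)^2/24$ on $[0,1]$. It is $C^2$, its third derivative jumps by $-1$ at the integers, and $w_0^{(4)}=1$ elsewhere. Put
\begin{equation}
w(\xi)=c_1w_0(\xi-\xi_1)+c_2w_0(\xi-\xi_2).
\label{w}
\end{equation}
Remove the jumps of the third derivatives of $w$ and $w_N$ by subtracting one-sided cubics at the respective crossings. What remains of $w$ is a polynomial of degree four. By (\ref{bounds}), what remains of $w_N$ is such a polynomial plus $o(1)$. So $w_N-w$ is a polynomial of degree at most four, up to $o(1)$.

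At the five zeros of $w_N$, this difference tends to the same value $-w(0)$. The polynomial therefore converges to that constant. We conclude that $w_N\to w-w(0)$, with all derivatives on compact intervals that avoid the limiting crossings.

\subsubsection{Stable islands}

We first show that $w$ has its maximum away from the crossings. Note that $w_0''\ge-1/24$ everywhere and $w_0''(0)=1/12$. Unless $q=3$, the symmetry $\bar h(-z)=\bar h(z)$ gives $c_1=c_2$. Then $w''>0$ at $\xi_1$ and $\xi_2$.

For $q=3$, $N$ is even and $P$ is odd. By (\ref{avg}) there is a point with $\theta=0$ and $I=I_*+o(1)$ for which $\theta_{N/2}=P/2$. Its orbit has simultaneous collisions at the returns $0$ and $N/2$. After a simultaneous collision the motion retraces itself, so this orbit closes after $N$ returns, and (\ref{avg}) forces $\theta_N=P$. Its $N$ points lie on the curve, and each is a crossing of both kinds. There are only $N$ crossings of each kind, so $\xi_1=\xi_2$ modulo 1. Again $w''>0$ there.

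In all cases, a maximum point $\xi_*\in[0,1]$ of $w$ is not a limiting crossing. Since $w^{(4)}(\xi_*)=c_1+c_2>0$, this maximum cannot be degenerate, so $w''(\xi_*)<0$.

Now set $J=I-\psi(\theta)=\eta/N^2$, with $|\eta|\le1$ and $\xi$ in a small fixed interval around $\xi_*$. For $\eta=0$, the first $N$ iterates stay at a distance of order at least $1/N$ from the singular line. A displacement $O(N^{-2})$ does not change their sides, so $G$ is analytic in this region. It has the form
\begin{equation}
\theta\mapsto\theta+\tau JA_1(\theta,J),\qquad J\mapsto D(\theta)+J\,[1+\tau B_1(\theta,J)],
\end{equation}
where $A_1$ and $B_1$ have bounded derivatives and $A_1=\nu+o(1)$.

Area preservation at $J=0$ gives $B_1(\theta,0)=A_1(\theta,0)D'(\theta)$, and $D'=\rho w_N''/N$. Hence $\tau B_1=O(\rho^2)+O(\rho/N)$, together with its derivatives in $(\xi,\eta)$. Since $N^2D=\rho w_N'$, we obtain in every $C^k$ norm
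\begin{equation}
G(\xi,\eta)=(\xi,\eta)+\rho\,\big(\nu\eta,\ w'(\xi)\big)+o(\rho).
\end{equation}
For fixed $t>0$, the iterate $G^{\lfloor t/\rho\rfloor}$ therefore converges near $(\xi_*,0)$, with all derivatives, to the time-$t$ map of the Hamiltonian $\nu\eta^2/2-w(\xi)$.

The point $(\xi_*,0)$ is an elliptic equilibrium of this anharmonic oscillator. Its first Birkhoff coefficient, the derivative of the frequency with respect to the action, is a nonzero multiple of
\begin{equation}
3w''(\xi_*)\,w^{(4)}(\xi_*)-5\,w'''(\xi_*)^2<0 .
\end{equation}
Choose $t$ so that the linear rotation angle lies in $(0,\pi/2)$. For large $N$, the analytic area-preserving map $G^{\lfloor t/\rho\rfloor}$ then has a nearby elliptic fixed point with no resonance of order at most four and with a nonzero Birkhoff coefficient.

By the KAM theorem \cite{SM,poschel}, every neighborhood of such a point contains a set of positive area formed by invariant circles, on which the map is smoothly conjugate to a rotation. These circles generate invariant tori of the flow. In the unscaled variables they lie at a distance of order $\rho$ from the corner orbit. Since $\rho\to0$, this proves (b).

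On these tori tangent vectors grow at most linearly, so the largest finite-time LE is $O(\ln t/t)$. The distribution of finite-time LEs over initial conditions thus keeps a positive weight near zero at arbitrarily long times. This holds for every $\gamma$, including the mass ratios at which the distribution computed in Ref.~\cite{BMR} looks ergodic.

\section{Two particles in a 1D-Box with short-range interaction}
\label{short}

The limit map also gives a quantitative bound. Let $h_{\rm top}$ be the supremum of the topological entropies of the compact invariant subsets of the energy surface, and let $n_K=\lceil3K/32\rceil$. In the coordinates $(\theta_n,\theta_{n-1})$ of (\ref{rec}), consider the rectangles
\begin{equation}
Q_i:\quad |\theta_n-\tfrac12|\le\tfrac14,\qquad |\theta_{n-1}+i-\tfrac12|\le\tfrac14+\epsilon,\qquad i=1,\dots,n_K .
\end{equation}
For small $\epsilon>0$ they are disjoint on the cylinder.

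We have $k(\frac34)=-k(\frac14)=3K/32$. The side $\theta_n=\frac34$ of $Q_i$ is therefore mapped into $\theta_{n+1}\ge i+\frac34+3K/32-\epsilon$. The side $\theta_n=\frac14$ is mapped into $\theta_{n+1}\le i+\frac14-3K/32+\epsilon$. For any two labels, $|i-i'|\le n_K-1<3K/32$. So for small $\epsilon$, $\mathcal M$ sends each $Q_i$ across the copy of each $Q_{i'}$ translated by $i'$.

The same holds for $\mathcal P$ at large $j$, which therefore has entropy at least $\ln n_K$ there. The return time tends to $T_2$ as $j\to\infty$. Dividing by it, we obtain for the flow
\begin{equation}
h_{\rm top}\ge\frac1{T_2}\ln\frac{3K}{32},\qquad T_2=\int_{r_m}^L\left[\frac{2m_2}{E-V(r)}\right]^{1/2}dr .
\label{htop}
\end{equation}

For the Yukawa potential, $e^{\alpha r}|V'(r)|$ is decreasing. Hence $V''/|V'|\ge\alpha$ and $V'(r)/V'(L)\ge e^{\alpha(L-r)}$. The square root in (\ref{K}) is at least 1, and so
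\begin{equation}
K\ge2\left[e^{2\alpha(L-r_m)/3}-1\right].
\end{equation}
Let $r_0=1/\alpha\to0$ at fixed $V_0$ and $E>0$. Then $r_m\to0$ and $T_2\to L\sqrt{2m_2/E}$. The second limit follows by dominated convergence, since concavity gives $E-V(r)\ge[E-V(L)](r-r_m)/(L-r_m)$. Either particle can be chosen as the moving one, and we arrive at
\begin{equation}
\liminf_{r_0\to0}\ r_0\,h_{\rm top}\ \ge\ \frac13\sqrt{\frac{2E}{\min(m_1,m_2)}} .
\label{diverge}
\end{equation}
The topological entropy diverges in the limit of hard point-like collisions, although the limiting billiard has entropy zero.

\section{Conclusions}
\label{conclusion}

Two hard point particles in a box are never chaotic, and their ergodicity depends on the arithmetic of the mass ratio. With a Yukawa or Coulomb repulsion the qualitative answer no longer depends on the parameters. For every mass ratio, range and energy above the ground state, we have shown that there are horseshoes with positive LEs and infinitely many stable islands. This proves the existence of the chaotic motion proposed in Ref.~\cite{BMR}. It also shows that non-ergodicity is not confined to the mass ratios where its signatures were seen.

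Both kinds of motion originate in simultaneous collisions with the walls, where the second derivative of the return map jumps in proportion to $V''(L)$. Near the sliding orbit this jump prevents the separatrices from coinciding. Near the corner orbit it supplies the twist and the resonant potential (\ref{w}), which is what allows all rotation numbers to be treated.

The islands constructed here may be very small, and we have no lower bound on their total volume. The horseshoes behind (\ref{diverge}) lie close to the sliding orbit and need not determine the LE of a typical trajectory. Whether the chaotic sea seen in simulations has positive volume remains open.

\end{document}
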